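# Rank-finiteness for fusion categories of odd exponent and the decomposition field of 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrik asked whether there are only finitely many fusion categories of a given rank. We study this question for spherical fusion categories of odd Frobenius–Schur exponent. Let $K$ be the field generated by the dimensions of the simple objects, and let $k$ be its largest subfield in which $2$ splits completely. We prove finiteness in every rank when $k$ is trivial, has odd prime degree, or is a fixed field of odd degree. The field $K$ may vary, with no bound on its discriminant. In particular, finiteness holds when $[K:\mathbb Q]$ is a product of two odd primes. The general question remains open.

The formal codegrees form an Egyptian fraction with algebraic denominators. The second Frobenius–Schur indicator lets us descend from $K$ to $k$, where a theorem of Corvaja and Zannier bounds the units occurring in these denominators.

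## 1. Introduction

Throughout, the ground field is $\mathbb C$, and categories are counted up to equivalence.

### 1.1. Rank-finiteness in the literature

Ostrik's question [Os03] has a positive answer for categories of integer Frobenius–Perron dimension [ENO05, Proposition 8.38]. It also has one for modular categories [BNRW16], where an explicit bound is now known [Li26]. Small ranks are treated in [Os03, Os15, DPP26].

The integer case follows Landau's argument for finite groups [La03]: there are finitely many ways to write $1$ as a sum of $r$ unit fractions. This fails for algebraic denominators. For example, the formal codegrees of the fusion ring $X^2=1+mX$ are the roots of $t^2-(m^2+4)t+(m^2+4)$, and their reciprocals sum to $1$ for every $m$.

In the modular case, the rank bounds the exponent, and hence the field of dimensions. No such bound is known in general. Recently, Schopieray [Sc26] bounded certain character sums of the global dimension in terms of conductors, and we will use his estimate.

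### 1.2. Finiteness results

Let $\mathcal C$ be a spherical fusion category. Its *exponent* $N$ is the order of the twist of its Drinfeld center [NS07]. By the Cauchy theorem of [BNRW16], $N$ is odd if and only if the norm of $\dim(\mathcal C)$ is odd.

The *dimension field* $K(\mathcal C)\subset\mathbb Q(\zeta_N)$ is generated by the dimensions of the simple objects. For $N$ odd, let $\sigma$ be the automorphism $\zeta_N\mapsto\zeta_N^2$, and put
$$k(\mathcal C):=K(\mathcal C)^{\sigma}.$$
This is the decomposition field of $2$ in $K(\mathcal C)$.

**Theorem 1.1.** *Fix $r\ge1$ and a number field $k$ of odd degree. There are finitely many spherical fusion categories $\mathcal C$ of rank $r$ and odd exponent with $k(\mathcal C)=k$.*

**Theorem 1.2.** *There are computable constants $B(r)$ and $c(r)$ with the following property. Let $\mathcal C$ be a spherical fusion category of rank $r$ and odd exponent. If every nontrivial character of $\mathrm{Gal}(k(\mathcal C)/\mathbb Q)$ has conductor at least $c(r)$, then $\mathrm{FPdim}(\mathcal C)\le B(r)$.*

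Together, these give a statement in which no field is fixed.

**Corollary 1.3.** *In each rank, only finitely many spherical fusion categories $\mathcal C$ of odd exponent satisfy one of the following:*

1. *$[k(\mathcal C):\mathbb Q]$ is $1$ or an odd prime;*
2. *$[K(\mathcal C):\mathbb Q]=pq$, with $p$ and $q$ odd primes, not necessarily distinct.*

For instance, the even parts of the Haagerup subfactor have $K=\mathbb Q(\sqrt{13})$ and $k=\mathbb Q$. The adjoint subcategory of $\mathcal C(\mathfrak{sl}_2,29)$ has $[K:\mathbb Q]=15$ and $[k:\mathbb Q]=3$.

### 1.3. Effective vs. non-effective

Theorem 1.2 is effective. Theorem 1.1 relies on [CZ05], and so on the subspace theorem. Consequently, neither it nor Corollary 1.3 comes with a computable bound.

### 1.4. Remaining cases

We do not answer Ostrik's question in full, even for odd exponent. Our theorems show that an infinite family of fixed rank and odd exponent would contain an infinite subfamily of one of two kinds:

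- all the fields $k(\mathcal C)$ have even degree;
- all the fields $k(\mathcal C)$ contain a fixed field other than $\mathbb Q$, and their discriminants tend to infinity.

### 1.5. Organization

**§2 – Formal codegrees.** We recall their relation to the Drinfeld center, and realize ratios of conjugate codegrees as eigenvalues of central units.

**§3 – Egyptian fractions.** We adapt Landau's argument to algebraic denominators.

**§4 – Odd exponent.** We bound the norm of a codegree from $K$ to $k$ in terms of the codegree itself.

**§5 – Fixed decomposition field.** We prove Theorem 1.1.

**§6 – Varying decomposition field.** We prove Theorem 1.2 and Corollary 1.3.

## 2. Formal codegrees

After fixing notation in §2.1, we collect the required facts on the center in §2.2 and construct the central units in §2.3. In this section and the next, $\mathcal C$ is any spherical fusion category of rank $r$.

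### 2.1. Basics

Let $R$ be the Grothendieck ring of $\mathcal C$, and let $\tau:R\otimes\mathbb C\to\mathbb C$ be the coefficient of the unit. Let $\mathrm{Irr}$ be the set of irreducible representations of $R\otimes\mathbb C$. For $V\in\mathrm{Irr}$, write $n_V$ for its dimension and $\chi_V$ for its character. A central element $z$ acts on $V$ by a scalar $\omega_V(z)$.

The *formal codegrees* $f_V$ are the positive algebraic integers determined by $\tau=\sum_V\chi_V/f_V$; see [Os09, Os15]. Thus, for $z$ central,
$$\tau(z)=\sum_V\frac{n_V\,\omega_V(z)}{f_V},\qquad\text{and in particular}\qquad\sum_V\frac{n_V}{f_V}=1.\tag{2.1}$$
We also have $\sum_V n_V\le\sum_V n_V^2=r$.

Twisting by a Galois automorphism $g$ permutes $\mathrm{Irr}$, with $n_{gV}=n_V$ and $f_{gV}=g(f_V)$. So every conjugate of a codegree is a codegree, and is at least $1$. By [Os09, Theorem 1.2], each $f_V$ is a *$d$-number*, meaning that $f_V/g(f_V)$ is an algebraic unit for every $g$.

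The number $\mathrm{FPdim}(\mathcal C)$ is one of the codegrees. Bounding it leaves finitely many fusion rings, hence finitely many categories by Ocneanu rigidity [ENO05], each with finitely many spherical structures. To prove finiteness, it therefore suffices to bound the codegrees.

### 2.2. The Drinfeld center

Put $D=\dim(\mathcal C)$, $K=K(\mathcal C)$ and $G=\mathrm{Gal}(K/\mathbb Q)$. The field $K$ is real and abelian. The characters $g\circ\dim$ of $R$, for $g\in G$, are distinct, so $|G|\le r$.

Let $\mathcal Z$ be the center of $\mathcal C$, with forgetful functor $F$. Let $s$ be its $S$-matrix divided by $D$, and let $T=\mathrm{diag}(\theta_Y)$ be its twist matrix. We use the following facts, in the conventions of [Sc26, §§2–3].

- The matrix $s$ is symmetric and unitary, $s_{Y^*,Y'}=\overline{s_{Y,Y'}}$, and
$$sTs=T^{-1}sT^{-1}.\tag{2.2}$$
- By [Os15, §2], there are distinct simple objects $A_V$ of $\mathcal Z$, for $V\in\mathrm{Irr}$, with $\theta_{A_V}=1$ and $\dim(A_V)=D/f_V$. In particular, $f_V\in K$.
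- For every simple $Y\in\mathcal Z$, the class $[F(Y)]$ is central in $R$, and
$$s_{A_V,Y}=\omega_V([F(Y)])/f_V.\tag{2.3}$$

For $g\in G$, let $A_g$ be the object attached to the character $g\circ\dim$. Then $A_1=\mathbf 1$, and (2.3) reads
$$s_{A_g,Y}=g\big(\dim(Y)/D\big).\tag{2.4}$$
This row of $s$ is real, so $A_g$ is self-dual.

### 2.3. Central units

**Lemma 2.1.** *For $g\in G$, the element $z_g:=[F(A_g)]$ is a central unit of $R$, and*
$$\omega_V(z_g)=f_V/g(f_V)\quad\text{for all }V\in\mathrm{Irr}.$$

*Proof.* By (2.3), (2.4) and the symmetry of $s$,
$$\omega_V(z_g)=f_V\,s_{A_g,A_V}=f_V\,g\big(\dim(A_V)/D\big)=f_V/g(f_V).$$
These eigenvalues are algebraic units. So multiplication by $z_g$ on the lattice $R$ has determinant $\pm1$, and $z_g$ is invertible in $R$. ∎

## 3. Egyptian fractions

This section adapts Landau's argument to (2.1). For a nonempty subset $J\subset\mathrm{Irr}$, put
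$$x_J:=\sum_{V\in J}n_V/f_V\in K.$$

**Lemma 3.1.** *Let $a$ be a positive integer such that $ax_J$ is an algebraic integer. Then $f_V\le ra^r$ for some $V\in J$.*

*Proof.* Every conjugate of $x_J$ is a nonempty subsum of (2.1), so it lies in $(0,1]$. The norm of $ax_J$ is a positive integer. Hence
$$a^{-r}\le \mathrm N_{K/\mathbb Q}(x_J)\le x_J\le \frac{r}{\min_{V\in J}f_V}.\qquad\blacksquare$$

**Proposition 3.2.** *Let $\Phi:[1,\infty)\to[1,\infty)$ be nondecreasing. Define*
$$B_1=r,\qquad B_{j+1}=r\big(\Phi(B_1)\cdots\Phi(B_j)\big)^r,\qquad B(r,\Phi)=B_r.$$
*Suppose that $\mathrm N_{K/\mathbb Q}(f_V)\le\Phi(f_V)$ whenever $f_V\le B(r,\Phi)$. Then all codegrees are at most $B(r,\Phi)$.*

*Proof.* The sequence $(B_j)$ is nondecreasing. List $\mathrm{Irr}$ as $V_1,\dots,V_t$, with $t\le r$ and codegrees $f_1\le\dots\le f_t$. Equation (2.1) gives $f_1\le B_1$.

Assume that $f_i\le B_i$ for all $i\le j$, where $j<t$. Put $J=\{V_{j+1},\dots,V_t\}$ and $a=\prod_{i\le j}\mathrm N_{K/\mathbb Q}(f_i)$. Since $x_J=1-\sum_{i\le j}n_{V_i}/f_i$, the number $ax_J$ is an algebraic integer. By hypothesis, $a\le\Phi(B_1)\cdots\Phi(B_j)$. Lemma 3.1 then gives $f_{j+1}\le B_{j+1}$. ∎

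## 4. Odd exponent

From now on $N$ is odd, and $k=k(\mathcal C)$. We also write $\sigma$ for its restriction to $K$. In §4.1 we express the second indicator through the center, and in §4.2 we deduce a bound on relative norms.

Ostrik used the first two indicators to constrain codegrees in [Os15]. Galois conjugation of indicators is used in the integral case in [NS07].

### 4.1. The second indicator

For $X\in\mathcal C$ simple, [NS07, Theorem 4.1] gives
$$\nu_2(X)=\frac1D\sum_Y[F(Y):X]\,\theta_Y^2\dim(Y),\tag{4.1}$$
where $Y$ runs over the simple objects of $\mathcal Z$. This indicator is $\pm1$ if $X$ is self-dual, and $0$ otherwise.

**Proposition 4.1.** *For every simple $X\in\mathcal C$, we have $\nu_2(X)=[F(A_{\sigma^{-1}}):X]$. Hence $z_{\sigma^{-1}}$ is the sum of the self-dual simple objects of $\mathcal C$.*

*Proof.* Let $(e_Y)$ be the standard basis indexed by the simple objects of $\mathcal Z$. By (2.3),
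$$[F(Y):X]=\tau\big([F(Y)]X^*\big)=\sum_V\frac{\omega_V([F(Y)])\,\chi_V(X^*)}{f_V}=(sw)_Y,$$
where $w=\sum_V\chi_V(X^*)e_{A_V}$.

Put $A=A_{\sigma^{-1}}$. Both $w$ and $e_A$ are fixed by $T$, so (2.2) gives
$$\sum_Y[F(Y):X]\,\theta_Y\,s_{Y,A}=w^{\mathsf t}sTs\,e_A=w^{\mathsf t}s\,e_A=[F(A):X].$$
By (2.4), $s_{Y,A}=\sigma^{-1}(\dim(Y)/D)$. Now apply $\sigma$. The right-hand side is an integer and is unchanged, while the left-hand side becomes (4.1).

The last assertion follows because multiplicities are nonnegative. ∎

**Corollary 4.2.** *If $K\ne\mathbb Q$, then $k\ne K$.*

*Proof.* Suppose that $\sigma$ fixes $K$. The category $\mathcal Z$ is spherical, and its dimension field is contained in $K$. Its exponent is $N$, since its center is $\mathcal Z\boxtimes\mathcal Z^{\mathrm{rev}}$.

Proposition 4.1, applied to $\mathcal Z$, shows that $\mathbf 1$ is its only self-dual simple object. But the objects $A_g$, for $g\in G$, are distinct and self-dual. So $G$ is trivial. ∎

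### 4.2. Relative norms

**Proposition 4.3.** *For every $V\in\mathrm{Irr}$,*
$$\sigma(f_V)\le rf_V^2\qquad\text{and}\qquad \mathrm N_{K/k}(f_V)\le(rf_V)^{2^r}.$$

*Proof.* Put $z=z_{\sigma^{-1}}$. By Proposition 4.1, $\tau(z^2)$ is the number of self-dual simple objects of $\mathcal C$. By (2.1) and Lemma 2.1,
$$\sum_W\frac{n_Wf_W}{\sigma^{-1}(f_W)^2}=\tau(z^2)\le r.$$
All terms are positive. A term with $f_W=\sigma(f_V)$ gives the first inequality.

Write that inequality as $r\sigma(f_V)\le(rf_V)^2$. It holds for all codegrees, so $r\sigma^j(f_V)\le(rf_V)^{2^j}$ for all $j\ge0$. The group $\mathrm{Gal}(K/k)$ is generated by $\sigma$ and has order $m\le r$. Multiplying over $0\le j<m$ gives the second inequality. ∎

## 5. Fixed decomposition field

Proposition 3.2 requires a bound on absolute norms, whereas Proposition 4.3 bounds norms to $k$. The discrepancy is measured by a unit of $k$. We estimate congruences between such units in §5.1, and use this to bound the units in §5.2.

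### 5.1. Congruences between units

Let $k$ be a fixed abelian number field of odd degree $e$; it is totally real. Put $H=\mathrm{Gal}(k/\mathbb Q)$. For a totally positive unit $u$ of $k$, let
$$\|u\|=\max_{\gamma\in H}|\log\gamma(u)|.$$
This is comparable to the logarithmic Weil height $h(u)$, with constants depending only on $k$. Since $\sum_\gamma\log\gamma(u)=0$, we have
$$\|u\|\le e\max_{\gamma\in H}\log\gamma(u).\tag{5.1}$$
For $u\ne1$, let $a(u)$ be the norm of the ideal of $\mathcal O_k$ generated by all $\gamma(u)-1$, for $\gamma\in H$. This positive integer belongs to that ideal.

We need the following case of a theorem of Corvaja and Zannier.

**Theorem 5.1** ([CZ05]). *Let $k$ be a number field and $\varepsilon>0$. For all but finitely many pairs $(u,v)$ of multiplicatively independent units of $k$, the ideal $(u-1,v-1)$ has norm at most $\exp\big(\varepsilon\max(h(u),h(v))\big)$.*

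**Lemma 5.2.** *For totally positive units $u$ of $k$, we have $\log a(u)=o(\|u\|)$ as $\|u\|\to\infty$.*

*Proof.* Let $u\ne1$. Then $u$ is irrational, so $\gamma(u)\ne u$ for some $\gamma\in H$. We claim that $u$ and $\gamma(u)$ are multiplicatively independent.

Otherwise, the nonzero real vector $(\log\delta(u))_{\delta\in H}$ would be an eigenvector of translation by $\gamma$, with a rational eigenvalue. This translation has odd order, so the eigenvalue would be $1$. That gives $\gamma(u)=u$, a contradiction.

Now $a(u)$ is at most the norm of $(u-1,\gamma(u)-1)$, and $h(\gamma(u))=h(u)$. So Theorem 5.1 applies. ∎

This is the only place where the odd degree is needed. The lemma fails for real quadratic fields, where $\gamma(u)=u^{-1}$.

### 5.2. Bounding the units

Let $\mathcal C$ have rank $r$, odd exponent, and $k(\mathcal C)=k$. For $V\in\mathrm{Irr}$ and $\gamma\in H$, define
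$$u_V:=\frac{\mathrm N_{K/k}(f_V)^e}{\mathrm N_{K/\mathbb Q}(f_V)}\in k,\qquad U_\gamma:=\prod_{g\in G}z_g\prod_{\substack{g\in G\\ g|_k=\gamma}}z_g^{-e}.$$
By Lemma 2.1, $U_\gamma$ is a central unit of $R$, and
$$\omega_V(U_\gamma)=\frac{f_V^{|G|}}{\mathrm N_{K/\mathbb Q}(f_V)}\cdot\frac{\gamma(\mathrm N_{K/k}(f_V))^e}{f_V^{|G|}}=\gamma(u_V).\tag{5.2}$$
So $u_V$ is a totally positive unit of $k$. The set $\{u_V\}$ is stable under $H$, because the set of codegrees is stable under $G$.

Although $K$ may vary, the eigenvalues (5.2) lie in the fixed field $k$. They control the denominators of certain subsums of (2.1).

**Lemma 5.3.** *Let $J\subset\mathrm{Irr}$ be nonempty, and suppose that $u_V\ne u_W$ whenever $V\in J$ and $W\notin J$. Put*
$$a_J=\prod_{V\in J,\ W\notin J}a(u_V/u_W).$$
*Then $a_Jx_J\in\mathcal O_k$.*

*Proof.* Let $\mathcal A$ be the commutative $\mathcal O_k$-subalgebra of $R\otimes\mathcal O_k$ generated by the $U_\gamma$. Let $\mathfrak p_V$ be the kernel of $\omega_V:\mathcal A\to\mathcal O_k$.

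By (5.2), $U_\gamma-\gamma(u_V)\in\mathfrak p_V$. Hence $\mathfrak p_V+\mathfrak p_W$ contains $\gamma(u_V)-\gamma(u_W)$ for every $\gamma$. As $u_W$ is a unit, it contains $a(u_V/u_W)$ whenever $u_V\ne u_W$.

Repeated use of the inclusion $(\mathfrak a+\mathfrak b)(\mathfrak a+\mathfrak c)\subset\mathfrak a+\mathfrak b\mathfrak c$ gives
$$a_J\in\prod_{V\in J,\,W\notin J}(\mathfrak p_V+\mathfrak p_W)\subset\prod_{V\in J}\mathfrak p_V+\prod_{W\notin J}\mathfrak p_W.$$
Write $a_J=y'+y$ according to this sum. Then $\omega_V(y)=a_J$ for $V\in J$, and $\omega_W(y)=0$ for $W\notin J$. By (2.1), $a_Jx_J=\tau(y)$. This lies in $\mathcal O_k$, since $y\in R\otimes\mathcal O_k$. ∎

**Proposition 5.4.** *There is a constant $\Lambda=\Lambda(r,k)$ such that $\|u_V\|\le\Lambda$ for all such $\mathcal C$ and all $V\in\mathrm{Irr}$.*

*Proof.* Suppose not, and take a sequence of categories along which
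$$\lambda:=\max_V\|u_V\|\to\infty.$$
After passing to a subsequence, we may identify the sets $\mathrm{Irr}$ with one finite set. We may also assume that each ratio $\|u_V/u_W\|/\lambda\in[0,2]$ converges.

Write $V\sim W$ if this limit is $0$. By the triangle inequality, this is an equivalence relation. Fix an equivalence class $J$.

For $V\in J$ and $W\notin J$, the quantity $\|u_V/u_W\|$ tends to infinity and is at most $2\lambda$. So Lemma 5.3 eventually applies to $J$, and Lemma 5.2 gives $\log a_J=o(\lambda)$. This includes the case $J=\mathrm{Irr}$, where $a_J=1$.

By Lemma 3.1, each of these categories has some $V\in J$ with
$$\log f_V\le\log r+r\log a_J=o(\lambda).$$
Since $\mathrm N_{K/\mathbb Q}(f_V)\ge1$, Proposition 4.3 gives
$$\log u_V\le e\,2^r\log(rf_V)=o(\lambda).$$
By the definition of $\sim$, it follows that $\log u_W\le o(\lambda)$ for every $W\in J$.

The class $J$ was arbitrary, so $\max_{W\in\mathrm{Irr}}\log u_W\le o(\lambda)$. As the set $\{u_W\}$ is stable under $H$, inequality (5.1) yields $\lambda\le o(\lambda)$, a contradiction. ∎

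### 5.3. Proof of Theorem 1.1

We may assume that $k$ is abelian, since otherwise no such category exists. By Propositions 4.3 and 5.4, every codegree satisfies
$$\mathrm N_{K/\mathbb Q}(f_V)=u_V^{-1}\,\mathrm N_{K/k}(f_V)^e\le\exp(\Lambda)\,(rf_V)^{e2^r}.$$
Apply Proposition 3.2 with $\Phi(x)=\exp(\Lambda)(rx)^{e2^r}$. It bounds all codegrees in terms of $r$ and $k$, and finiteness follows from §2.1. ∎

## 6. Varying decomposition field

When the characters of $k$ have large conductor, Schopieray's estimate takes the place of §5. We recall it in §6.1 and complete the proofs in §6.2 and §6.3.

### 6.1. Character sums

For a character $\chi$ of $G$ with conductor $\mathfrak f(\chi)$, put $w_\chi=\sum_{g\in G}\chi(g)e_{A_g}$. Let $P$ be the orthogonal projection onto the $T$-fixed vectors. By [Sc26, Lemmas 3.1 and 4.1, and the proof of Theorem 5.1],
$$\|Ps\,w_\chi\|_2\le\mathfrak f(\chi)^{-1/2}\,\|w_\chi\|_2.\tag{6.1}$$
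This is applied there to the global dimension. It gives a bound for every codegree.

**Lemma 6.1.** *For every $V\in\mathrm{Irr}$ and every character $\chi$ of $G$,*
$$\Big|\sum_{g\in G}\frac{\chi(g)}{g(f_V)}\Big|\le\sqrt{r/\mathfrak f(\chi)}.$$

*Proof.* By (2.4), the sum is the coordinate of $sw_\chi$ at $A_V$. Since $\theta_{A_V}=1$, it is also a coordinate of $Psw_\chi$. Now use (6.1) and $\|w_\chi\|_2^2=|G|\le r$. ∎

### 6.2. Proof of Theorem 1.2

With the notation of Proposition 3.2, define
$$\Phi(x)=(2r^2x)^{r2^r},\qquad B(r)=B(r,\Phi),\qquad c(r)=16\,r\,B(r)^2.$$
Let $\mathcal C$ be as in the theorem, and put $H=\mathrm{Gal}(k/\mathbb Q)$. Take $V$ with $f_V\le B(r)$, and put $t=\mathrm{Tr}_{K/k}(1/f_V)$. Then $t\ge1/f_V$.

Let $\chi$ be a nontrivial character of $H$. Its inflation to $G$ has the same conductor, so Lemma 6.1 gives
$$\Big|\sum_{\gamma\in H}\chi(\gamma)\gamma(t)\Big|\le\sqrt{r/c(r)}=\frac1{4B(r)}.$$
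By Fourier inversion on $H$, each $\gamma(t)$ lies within $1/(4B(r))$ of the average of the conjugates of $t$. Therefore
$$\gamma(t)\ge t-\frac1{2B(r)}\ge\frac1{2f_V}\qquad\text{for all }\gamma\in H.$$

Now $\gamma(t)$ is a sum of at most $r$ terms $1/g(f_V)$, with $g|_k=\gamma$. So one such $g$ satisfies $g(f_V)\le2rf_V$. Proposition 4.3, applied to the codegree $g(f_V)$, gives
$$\gamma\big(\mathrm N_{K/k}(f_V)\big)=\mathrm N_{K/k}\big(g(f_V)\big)\le(2r^2f_V)^{2^r}.$$
Multiplying over $\gamma\in H$, we obtain $\mathrm N_{K/\mathbb Q}(f_V)\le\Phi(f_V)$. By Proposition 3.2, all codegrees are at most $B(r)$, including $\mathrm{FPdim}(\mathcal C)$. ∎

### 6.3. Proof of Corollary 1.3

(1) If $k=\mathbb Q$, the hypothesis of Theorem 1.2 is vacuous, so that theorem applies. Suppose that $k$ has odd prime degree. All nontrivial characters of $\mathrm{Gal}(k/\mathbb Q)$ then have the same conductor, namely that of $k$.

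If this conductor is at least $c(r)$, apply Theorem 1.2. Otherwise $k$ is one of finitely many fields, and Theorem 1.1 applies to each of them.

(2) By Corollary 4.2, $k$ is a proper subfield of $K$. Its degree is therefore $1$, $p$ or $q$, and (1) applies. ∎
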